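\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Quasianalyticity Is the Threshold for Convergence to Equilibrium in the Cahn--Hilliard Equation with Wentzell Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Cahn--Hilliard equation with Wentzell boundary condition are known to converge to equilibrium when the nonlinearity is analytic. We determine exactly which Denjoy--Carleman classes can replace the analytic class. In a quasianalytic class every solution converges at an algebraic rate, with no growth restriction on the nonlinearity. In every other class, and in particular in $C^\infty$, the rate fails on every domain, and convergence itself fails on balls in $\R^3$ and on annuli in $\R^2$. The nonlinearity in the counterexample depends on $u$ only and is a small perturbation of a double-well cubic. The same construction gives a nonconvergent bounded solution of the spatially homogeneous equation $u_t=\Delta u-f(u)$ on a bounded domain.\\
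\textbf{Keywords}: Cahn--Hilliard equation, Wentzell boundary condition, \L ojasiewicz--Simon inequality, quasianalytic classes, nonconvergent solutions.
\end{abstract}

\section{Introduction}

We study the long-time behavior of the Cahn--Hilliard system
\begin{equation}\label{eq1}
u_t=\Delta\mu,\qquad \mu=-\Delta u+f(u)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with the boundary and initial conditions
\begin{align}
\Delta\mu+b\,\partial_\nu\mu+c\mu&=0&&\text{on }(0,\infty)\times\Gamma,\label{eq2}\\
-\alpha\Delta_\parallel u+\partial_\nu u+\beta u&=\mu/b&&\text{on }(0,\infty)\times\Gamma,\label{eq3}\\
u(0)&=u_0.\label{eq4}
\end{align}
Here $\Omega\subset\R^n$, $n=2,3$, is a bounded domain with smooth boundary $\Gamma$, outer normal $\nu$ and Laplace--Beltrami operator $\Delta_\parallel$. The constants $\alpha,\beta,b,c>0$ are arbitrary and fixed throughout.

Gal \cite{Gal} introduced this model for phase separation inside a permeable wall. With $F(s)=\int_0^sf$, it dissipates the energy
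\[
E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)dx+\int_\Gamma\Big(\frac\alpha2|\nabla_\parallel u|^2+\frac\beta2u^2\Big)dS,
\]
and its equilibria are the solutions of
\begin{equation}\label{sta}
-\Delta\psi+f(\psi)=0\ \text{ in }\Omega,\qquad -\alpha\Delta_\parallel\psi+\partial_\nu\psi+\beta\psi=0\ \text{ on }\Gamma.
\end{equation}
Wu \cite{Wu} proved that every solution converges to one equilibrium in $H^3(\Omega)\cap H^3(\Gamma)$, at an algebraic rate, provided that $f$ is analytic, has subcritical growth and satisfies $\liminf_{|s|\to\infty}f'(s)>0$. Convergence has since been proved for mass-conserving walls \cite{GW}, for singular potentials \cite{GMS,FW} and for kinetic-rate-dependent boundary conditions \cite{LW}; see also \cite{KPSY} and the survey \cite{WuR}. These convergence theorems, like those for the Neumann problem \cite{RH,AW}, rest on analyticity of the potential.

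This leaves two questions. Is smoothness of $f$ enough? If not, how much regularity is needed? We answer the first in the negative, and the second exactly in the Denjoy--Carleman scale.

Let $M=(M_k)_{k\ge0}$ be a positive sequence with $M_k^2\le M_{k-1}M_{k+1}$, normalized by $M_0=M_1=1$. For an open interval $I$, the Denjoy--Carleman class $C^M(I)$ consists of the smooth functions such that, on each compact subinterval, $|f^{(k)}|\le C\rho^kk!M_k$ for some $C,\rho$ and all $k$. By the Denjoy--Carleman theorem, the class is \emph{quasianalytic}, meaning that its members are determined by their Taylor series at one point, if and only if
\begin{equation}\label{Q}
\sum_{k\ge0}\frac{M_k}{(k+1)M_{k+1}}=\infty .
\end{equation}
Our assumptions on the nonlinearity are the following.

\medskip\noindent
(\textbf{A1}) $f\in C^M(I)$, where $I\subset\R$ is an open interval containing $0$.\\
(\textbf{A2}) $f'$ is bounded below on $I$.\\
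(\textbf{A3}) $sf(s)\ge0$ for all $s\in I$ outside some compact subset of $I$.

\begin{remark}
The choice $M_k=1$ gives the analytic functions. The choice $M_k=\prod_{j=0}^{k-1}\log(e+j)$ gives a strictly larger class satisfying \eqref{Q}. The Gevrey classes, $M_k=(k!)^{s-1}$ with $s>1$, violate \eqref{Q}. The dissipativity condition of \cite{Wu} implies \textup{(\textbf{A2})} and \textup{(\textbf{A3})} with $I=\R$. The logarithmic potential satisfies them with $I=(-1,1)$.
\end{remark}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The energy space is $V=\{u\in H^1(\Omega):u|_\Gamma\in H^1(\Gamma)\}$, with
\[
(u,v)_V=\int_\Omega\nabla u\cdot\nabla v\,dx+\int_\Gamma(\alpha\nabla_\parallel u\cdot\nabla_\parallel v+\beta uv)\,dS.
\]
Solutions are understood as trajectories of the gradient flow of $E$; see Section 2. Our main results are the next two theorems.

\begin{theorem}\label{T1}
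Assume \eqref{Q} and \textup{(\textbf{A1})--(\textbf{A3})}. For every $u_0\in V$ with values in $\overline I$, the solution of \eqref{eq1}--\eqref{eq4} converges to a solution $\psi$ of \eqref{sta}. There are $\theta\in(0,\frac12]$, depending on $\psi$, and $t_0,C>0$ such that for $t\ge t_0$
\begin{align*}
\|u(t)-\psi\|_{H^3(\Omega)}+\|u(t)-\psi\|_{H^3(\Gamma)}&\le C(1+t)^{-\theta/(1-2\theta)},\\
\|u_t(t)\|_V&\le C(1+t)^{-1/(2-4\theta)}.
\end{align*}
For $\theta=\frac12$ the right-hand sides are replaced by $Ce^{-t/C}$. If $I=\R$, any $t_0>0$ is allowed.
\end{theorem}

\begin{theorem}\label{T2}
Assume that \eqref{Q} fails.

\textup{(i)} For every $\Omega$ there are $\lambda>0$, a function $f\in C^M(\R)$ equal to $s^3-\lambda s$ for large $|s|$, and a solution of \eqref{eq1}--\eqref{eq4} which converges to an equilibrium $\psi$ but satisfies $t^\gamma\|u(t)-\psi\|_V\to\infty$ for every $\gamma>0$.

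\textup{(ii)} Let $\Omega$ be a ball in $\R^3$ of any radius outside a certain finite set, or a suitable annulus in $\R^2$. There is $\lambda>0$ such that, for every $\ep>0$, some $f\in C^M(\R)$ with
\begin{equation}\label{close}
f(s)=s^3-\lambda s\ \text{ for }|s|\ge\ep,\qquad\|f-(s^3-\lambda s)\|_{C^2(\R)}\le\ep
\end{equation}
admits a bounded solution of \eqref{eq1}--\eqref{eq4} that does not converge. Its $\omega$-limit set is a nontrivial continuum of equilibria.
\end{theorem}

Thus, on any given domain, the conclusion of Theorem \ref{T1} holds for all $f$ satisfying (\textbf{A1})--(\textbf{A3}) if and only if $C^M$ is quasianalytic. In each dimension $n=2,3$, the same condition is necessary and sufficient for mere convergence on all domains. The nonlinearities in Theorem \ref{T2} satisfy every hypothesis of \cite{Wu} except analyticity. We do not decide whether nonconvergent solutions exist on \emph{every} domain.

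The proof of Theorem \ref{T2}(ii) also applies to the heat equation.

\begin{theorem}\label{T3}
Assume that \eqref{Q} fails. Let $\Omega$ be any ball in $\R^3$ or a suitable annulus in $\R^2$. There is $f\in C^M(\R)$ such that the problem $u_t=\Delta u-f(u)$, $u|_\Gamma=0$, has a bounded solution that does not converge as $t\to\infty$.
\end{theorem}

Let us relate these results to earlier methods. The proof of Theorem \ref{T1} follows the scheme of Simon \cite{Si}, as developed in \cite{Je,HJ,Wu}. Chill \cite{Ch} showed that this scheme covers some nonanalytic energies, given information on the critical manifold. We need no such information: the reduced energy stays in $C^M$, where the \L ojasiewicz inequality of Bierstone and Milman \cite{BM} is available.

The main work is Theorem \ref{T2}(ii). Nonconvergent smooth gradient flows in the plane are classical \cite{PdM}. Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS} obtained such behavior on center manifolds of $u_t=\Delta u+f(x,u)$, and we take from them the idea of working on a center manifold. Their constructions use the dependence of $f$ on $x$. As far as we know, no example with $f=f(u)$ on a bounded domain was available, for either equation.

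The difficulty is that a function of one variable has to steer a flow in several dimensions. We start from $f(s)=-\lambda s$, where $\lambda$ is a multiple eigenvalue, and perturb $f$ near the current maximum and minimum values of the solution. The reduced energy then depends on these two values and, more weakly, on the Hessians at the extremal points. We hold the two values almost fixed while the weak dependence carries the solution a definite distance, in a direction that we choose. Each such passage needs an arbitrarily small perturbation and shrinks the range of the solution arbitrarily little. It can therefore be repeated infinitely often.

Section 2 contains the functional setting and compactness. Section 3 constructs the families of equilibria used in the counterexample. Sections 4 and 5, which do not depend on Section 3, prove the \L ojasiewicz--Simon inequality and Theorem \ref{T1}. Section 6 proves Theorems \ref{T2} and \ref{T3}.

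\section{Preliminaries}

The setting is that of \cite{Gal,Wu}. Let $\cH=L^2(\Omega)\oplus L^2(\Gamma)$, with the measure $d\mathfrak m=dx+dS/b$. We identify $v\in H^1(\Omega)$ with $(v,v|_\Gamma)\in\cH$, and put $\iota w=(w,0)$ for $w\in L^2(\Omega)$. Let $X=H^1(\Omega)'$, and define $A:H^1(\Omega)\to X$ and the inner product of $X$ by
\[
\langle Av,w\rangle=\int_\Omega\nabla v\cdot\nabla w\,dx+\frac cb\int_\Gamma vw\,dS,\qquad (v,w)_X=\langle v,A^{-1}w\rangle .
\]
The embeddings $V\subset\cH\subset X$ are dense and compact, and
\begin{equation}\label{int}
\|v\|^2\le\|v\|_\cH^2\le C\|v\|_X\|v\|_V .
\end{equation}
The space $\cD=H^2(\Omega)\cap H^2(\Gamma)$ embeds compactly in $C(\overline\Omega)$. The operator
\[
Bv=\big(-\Delta v,\ b(-\alpha\Delta_\parallel v+\partial_\nu v+\beta v)\big)
\]
satisfies $(Bv,w)_\cH=(v,w)_V$. By \cite[Appendix]{MZ}, it is an isomorphism $\cD\to\cH$, and
\begin{equation}\label{ell}
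\|v\|_{H^3(\Omega)}+\|v\|_{H^3(\Gamma)}\le C\|Bv\|_{H^1(\Omega)\times H^1(\Gamma)} .
\end{equation}
The system \eqref{eq1}--\eqref{eq3} reads $u_t=-A\mu$ with $\mu=\cM(u):=Bu+\iota f(u)$. Equivalently,
\begin{equation}\label{weak}
(u_t,v)_X+(u,v)_V+\int_\Omega f(u)v\,dx=0\qquad\text{for all }v\in V.
\end{equation}

Let $\cL_0$ be the self-adjoint operator in $X$ given by the form $(\cdot,\cdot)_V$. For $w\in L^2(\Omega)$, let $\widehat w$ be the functional $v\mapsto\int_\Omega wv\,dx$, viewed in the triple $V\subset X\subset V'$. Then
\begin{equation}\label{sg}
\|e^{-t\cL_0}v\|_V\le Ct^{-1/2}\|v\|_X,\qquad\|e^{-t\cL_0}\widehat w\|_V\le Ct^{-3/4}\|w\|.
\end{equation}
The first bound follows from the spectral theorem. With \eqref{int} it gives $\|e^{-t\cL_0}v\|\le Ct^{-1/4}\|v\|_X$. The dual of this estimate, composed with the first bound, gives the second.

Assume now that $f$ is smooth and satisfies (\textbf{A2}) and (\textbf{A3}). Extend $F$ to $\overline I$ by its limits, and by $+\infty$ outside $\overline I$. Put $E=+\infty$ on $X\setminus V$. Then $E$ is bounded below and lower semicontinuous on $X$. By (\textbf{A2}) and \eqref{int}, $E+\frac\Lambda2\|\cdot\|_X^2$ is convex for some $\Lambda>0$. By truncation, each $u_0$ in Theorem \ref{T1} lies in the closure of the domain of $E$.

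The theory of semiconvex gradient flows (\cite[Chapter III]{Br}, \cite[Theorems 2.4.15 and 4.0.4]{AGS}) gives a unique $u\in C([0,\infty);X)$ with $u(0)=u_0$ that is locally Lipschitz for $t>0$ and satisfies $-u_t\in\partial E(u)$. Here $u_t$ is the right derivative, and the inclusion holds for every $t>0$. Moreover $E(u(t))$ is locally Lipschitz for $t>0$, and
\begin{equation}\label{diss}
\frac d{dt}E(u)=-\|u_t\|_X^2\ \text{ a.e.},\qquad e^{-\Lambda t}\|u_t(t)\|_X\ \text{ is nonincreasing}.
\end{equation}
Any solution of \eqref{weak} with this regularity and with values in a compact subset of $I$ is such a trajectory. We set $\mu=-A^{-1}u_t$.

\begin{lemma}\label{comp}
There are $t_0>0$ and a compact interval $J\subset I$ such that, for $t\ge t_0$, the function $u(t)$ belongs to $\cD$, takes values in $J$ and satisfies $\mu=\cM(u)$. The set $\{u(t):t\ge t_0\}$ is relatively compact in $\cD$. The $\omega$-limit set is nonempty, compact and connected, and consists of equilibria of energy $\lim_{t\to\infty}E(u(t))$. If $I=\R$, any $t_0>0$ is allowed.
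\end{lemma}

\begin{proof}
By \eqref{diss},
\begin{equation}\label{ut}
\|u_t(t+1)\|_X^2\le C\big(E(u(t))-E(u(t+1))\big).
\end{equation}
Hence $\mu(t)\to0$ in $H^1(\Omega)$. Choose $k_0\in I$, $k_0>0$, with $f\ge0$ to the right of $k_0$. For $k\ge k_0$ put $w=(u-k)_+$. Since $F(u-\ep w)\le F(u)$ for $0<\ep<1$, the subdifferential inequality at $u-\ep w$ gives, as $\ep\to0$,
\[
\|w\|_V^2\le(u,w)_V\le(\mu,w)_\cH .
\]
The embedding $H^1(\Omega)\subset L^4(\mathfrak m)$ and H\"older's inequality now yield
\[
(k'-k)\,\mathfrak m\{u>k'\}^{1/4}\le C\|\mu\|_{H^1(\Omega)}\,\mathfrak m\{u>k\}^{1/2},\qquad k'>k\ge k_0 .
\]
Stampacchia's iteration lemma \cite[Lemma II.B.1]{KS} gives $u\le k_0+C\|\mu\|_{H^1(\Omega)}$. The lower bound is analogous. This provides $t_0$ and $J$. If $I=\R$, we only need $\mu$ to be bounded in $H^1(\Omega)$ on $[t_0,\infty)$, which holds for every $t_0>0$.

For $t\ge t_0$ we may vary $u$ in any bounded direction of $V$, so \eqref{weak} holds. Thus $u=B^{-1}(\mu-\iota f(u))$ is bounded in $\cD$. It follows that $\mu-\iota f(u)$ is relatively compact in $\cH$, and so $u$ is relatively compact in $\cD$. The remaining claims follow from continuity of the orbit, from \eqref{diss}, and from $\mu\to0$.
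\end{proof}

\section{Stationary Problem}

For $f(s)=-\lambda s$, problem \eqref{sta} becomes
\begin{equation}\label{eig}
-\Delta\xi=\lambda\xi\ \text{ in }\Omega,\qquad-\alpha\Delta_\parallel\xi+\partial_\nu\xi+\beta\xi=0\ \text{ on }\Gamma.
\end{equation}
Fix a finite group $\cS$ of isometries of $\Omega$, and let $K$ be the space of $\cS$-invariant solutions of \eqref{eig}. We give $K$ the inner product of $X$, written $\xi\cdot\xi'$, with norm $|\xi|$. Gradients of functions on $K$ refer to this product. Put
\[
m_1(\xi)=\max_{\overline\Omega}\xi,\qquad m_2(\xi)=\max_{\overline\Omega}(-\xi).
\]
Call $\xi_0\in K$ \emph{regular} if, for all $\xi\in K$ near $\xi_0$, the maximum and the minimum are attained only at nondegenerate interior critical points, and the numbers of maximum and of minimum points are constant. These points then depend smoothly on $\xi$. So do $m_1$, $m_2$ and the weights
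\[
a_1(\xi)=\sum_{\xi(x)=m_1}\big|\det\tfrac12D^2\xi(x)\big|^{-1/2},\qquad
a_2(\xi)=\sum_{\xi(x)=-m_2}\big|\det\tfrac12D^2\xi(x)\big|^{-1/2}.
\]
Let $e_i=\nabla m_i\in K$. For every maximum point $x_+$ and minimum point $x_-$ of $\xi$,
\begin{equation}\label{eval}
e_1\cdot\phi=\phi(x_+),\qquad e_2\cdot\phi=-\phi(x_-)\qquad(\phi\in K).
\end{equation}
Let $\Pi$ be the orthogonal projection of $K$ onto $\{e_1,e_2\}^\perp$.

\begin{definition}
Let $\gamma>0$. A regular point $\xi_0$ is \emph{$\gamma$-admissible} if the following hold at $\xi_0$.

\textup{(i)} Its orbit under some compact, possibly trivial, group $\cR$ of isometries of $\Omega$ commuting with $\cS$ has codimension $3$ in $K$.

\textup{(ii)} The vectors $e_1,e_2$ are linearly independent, and $e_1\cdot e_2>0$.

\textup{(iii)} $\Theta\,|\Pi\nabla\log a_1|<\gamma\,|\Pi\nabla\log a_2|$, where $\Theta=|e_1|^2|e_2|^2/(e_1\cdot e_2)^2$.
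\end{definition}

Multiplying $\xi_0$, or the inner product, by a positive constant preserves this property.

\begin{lemma}\label{ball}
Let $\Omega\subset\R^3$ be the ball of radius $R$ about the origin. For all but finitely many $R$, there are $\cS$ and $\lambda>0$ such that $K$ contains $\gamma$-admissible points for every $\gamma>0$.
\end{lemma}

\begin{proof}
\emph{The eigenspace.} Let $\cS$ be generated by the three coordinate reflections, and let $\cR$ be trivial. Only spherical harmonics of even degree $l$ occur. The corresponding eigenvalues are $z_{l,i}^2/R^2$, where $z_{l,i}(R)$ is the $i$-th positive root of
\[
zj_l'(z)+\big(\beta R+\alpha l(l+1)/R\big)j_l(z)=0
\]
and $j_l$ is the spherical Bessel function. These are simple Sturm--Liouville eigenvalues, hence analytic in $R$. Take $\lambda=z_{4,1}^2/R^2$. By the Rayleigh quotient, all eigenvalues with $l\ge6$ are larger.

We have $z_{4,1}<z_*\approx8.18$, the first positive zero of $j_4$, and $z_{4,1}\to z_*$ as $R\to0$ or $R\to\infty$. In these limits each $z_{0,i}$ and $z_{2,i}$ tends to a zero of $j_0$, of $j_1=-j_0'$, or of $j_2$. At $z_*$ we have $j_3\ne0$, and the recurrence $j_{l-1}+j_{l+1}=(2l+1)j_l/z$ gives
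\[
j_2=\frac7{z_*}j_3\neq0,\qquad j_1=\Big(\frac{35}{z_*^2}-1\Big)j_3\ne0,\qquad j_0=\Big(\frac{105}{z_*^3}-\frac{10}{z_*}\Big)j_3\ne0 .
\]
By comparison with the Neumann problem, only finitely many of the branches $z_{0,i},z_{2,i}$ ever lie below $z_*$. By analyticity, they meet $z_{4,1}$ for only finitely many $R$.

For all other $R$, the space $K$ consists of the functions $\varrho(r)Y$, where $\varrho$ is a fixed positive multiple of $j_4(\sqrt\lambda\,r)$ and
\[
Y=q_1(35Z^2-30Z+3)-\tfrac78q_2(1-Z)(7Z-1)\cos2\phi-\tfrac{49}{16}q_3(1-Z)^2\cos4\phi .
\]
Here $q\in\R^3$, $Z=x_3^2/r^2$, and $\phi$ is the azimuth. By rotation invariance of the $X$-norm, the three basis functions are orthogonal. On $(0,R]$ we have $\varrho>0$ and $(r^2\varrho')'=(20-\lambda r^2)\varrho$, and $\varrho'(R)<0$. So $\varrho$ has a unique maximum point, which is interior and nondegenerate. Normalize $\max\varrho=1$.

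\emph{Admissible points.} The polynomial $35Z^2-30Z+3$ has on $[0,1]$ the maximum $8$ at $Z=1$ and the minimum $-24/7$ at $Z=3/7$. Hence, for all $q$ near $(1,0,0)$, the maximum of $Y$ is attained at the two poles and is nondegenerate. Thus $m_1=8q_1$, and $a_1$ is smooth near $(1,0,0)$.

Take $q=(1,\ep,0)$ with $\ep\downarrow0$. The minimum of $Y$ is attained at four points, with $\sin\phi=0$ and $Z\to3/7$. They form one $\cS$-orbit, and at them
\[
Y_{ZZ}\to70,\qquad Y_{Z\phi}=0,\qquad Y_{\phi\phi}=4\ep(1+o(1)).
\]
So $q$ is regular. For nearby $q$, the minimum points stay on $\{\sin\phi=0\}$ by symmetry, and their position extends smoothly to a neighborhood of $(1,0,0)$. Therefore $a_2$ is $Y_{\phi\phi}^{-1/2}$ times a function that is smooth and positive near $(1,0,0)$. We obtain
\[
dm_1=8\,dq_1,\qquad dm_2\to\tfrac{24}7dq_1+dq_2+dq_3,\qquad d\log a_2=-\frac1{2\ep}\big(dq_2+4\,dq_3+o(1)\big).
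\]
The three limiting directions are independent, and the first two have a positive inner product. Hence (ii) holds, $\Theta$ and $\nabla\log a_1$ stay bounded, and $|\Pi\nabla\log a_2|\to\infty$.
\end{proof}

\begin{lemma}\label{ann}
For every $\gamma>0$ there are an annulus $\Omega\subset\R^2$, a group $\cS$ and $\lambda>0$ such that $K$ contains a $\gamma$-admissible point.
\end{lemma}

\begin{proof}
\emph{The eigenspace.} Let $N$ be a large integer, $k\in[\frac12,\frac32]$ and $\rho=N/k$. In polar coordinates $(r,\phi)$ write $r=N(\rho+y)$ and $s=N\phi$, and let $\Omega=\{|y|<\pi/2\}$. Let $\cS$ be the group of rotations of order $N$, and let $\cR=SO(2)$. For $\xi=R(y)e^{\pm ijs}$, problem \eqref{eig} reads
\begin{gather*}
-R''-\frac{R'}{\rho+y}+\frac{j^2N^2}{(\rho+y)^2}R=N^2\lambda R,\\
\pm R'+N\Big(\beta+\frac{\alpha j^2}{(\rho+y)^2}\Big)R=0\quad\text{at }y=\pm\frac\pi2 .
\end{gather*}
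As $N\to\infty$, this regular Sturm--Liouville problem tends to the Dirichlet problem for $-R''+j^2k^2R$. So its $l$-th eigenvalue $\Lambda_{j,l}$ tends to $j^2k^2+l^2$, and the normalized eigenfunction tends smoothly to $\sin l(y+\pi/2)$, uniformly in $k$.

Since $\Lambda_{2,1}-\Lambda_{1,2}\to3k^2-3$, we can choose $k=k_N\to1$ with $\Lambda_{2,1}=\Lambda_{1,2}=:N^2\lambda$. The numbers $\Lambda_{j,l}$ increase in $j\ge0$ and in $l\ge1$, and $j^2+l^2=5$ has no other solutions. Hence $\dim K=4$ for large $N$, and (i) holds at every nonzero point. In linear coordinates $q\in\R^4$, the elements of $K$ converge smoothly to
\begin{equation}\label{model}
\xi_q=-\cos y\,(q_1\cos2s+q_4\sin2s)+\sin2y\,(q_2\sin s+q_3\cos s).
\end{equation}

The four basis functions are orthogonal in $X$. To compare their norms, note that the norm of $\xi=R(y)\cos js$, $j=1,2$, is the supremum of $(\xi,w)_\cH/\langle Aw,w\rangle^{1/2}$ over $w=W(y)\cos js$, where
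\begin{align*}
(\xi,w)_\cH&=\pi N^2\Big[\int RW(\rho+y)\,dy+\frac1{bN}\sum_{y=\pm\pi/2}RW(\rho+y)\Big],\\
\langle Aw,w\rangle&=\pi\Big[\int\Big(W'^2+\frac{j^2N^2W^2}{(\rho+y)^2}\Big)(\rho+y)\,dy+\frac{cN}b\sum_{y=\pm\pi/2}W^2(\rho+y)\Big].
\end{align*}
Each norm is comparable to $N^2\rho^{1/2}$: use $\|W\|_\infty\le C\|W\|_{H^1}$ for the upper bound, and $W=\lim R$ for the lower bound. Along a subsequence, the rescaled inner products therefore converge to a diagonal inner product on $\R^4$.

\emph{The limit functions.} We check (ii) and (iii) for the functions \eqref{model} on the cylinder $\R/2\pi\mathbb Z\times[-\frac\pi2,\frac\pi2]$. They are invariant under $(s,y)\mapsto(s+\pi,-y)$, so their extremal points come in pairs. Let $q^*=(1,1,0,0)$, $S=\sin s$ and $T=\sin y$. Then
\[
\xi_{q^*}=\sqrt{1-T^2}\,(2S^2-1+2ST),\qquad\min_s\xi_{q^*}=-\big(1-\tfrac34T^4-\tfrac14T^6\big)^{1/2}.
\]
Also $\max_s\xi_{q^*}=\sqrt{1-T^2}(1+2|T|)$. So the maximum is attained only at $(\frac\pi2,y_*)$ and its partner, where $\sin y_*$ is the positive root of $4T^2+T=2$. The Hessian there is diagonal, with entries $-4\cos y_*-\sin2y_*$ and $-\cos y_*-4\sin2y_*$. Hence $a_1$ is smooth near $q^*$. The minimum is attained only at $(0,0)$ and its partner, and it is degenerate.

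Keep $q_4=0$. Since $\partial_s^2\xi_{q^*}(0,0)=4$, the minimum $\varphi(y,q)$ of $\xi_q(\cdot,y)$ over small $s$ is smooth near $(0,q^*)$. We have
\[
\varphi(y,q^*)=-1+\tfrac38y^4+O(y^6),\qquad d_q\varphi_y(0,q^*)=2\,dq_3 .
\]
Take $q=(1,1,\ep,0)$ with $\ep\downarrow0$. Every small zero $y$ of $\varphi_y$ has $|y|^3$ comparable to $\ep$. At such a zero,
\[
\varphi_{yy}=\tfrac92y^2(1+o(1))>0,\qquad\varphi_{yyy}=9y(1+o(1)).
\]
So there is exactly one small zero $y_\ep$, and $\xi_q$ has exactly one pair of minimum points, which are nondegenerate. At them $\det D^2\xi_q=\varphi_{yy}\,\partial_s^2\xi_q$, and the minimum point varies by $dy=-d_q\varphi_y/\varphi_{yy}$. Consequently, on $\{q_4=0\}$,
\[
d\log a_2=\frac{\varphi_{yyy}}{2\varphi_{yy}^2}\,d_q\varphi_y+O(y_\ep^{-2})=\frac4{9y_\ep^3}\big(dq_3+o(1)\big).
\]
By \eqref{eval}, $dm_1\to\cos y_*\,dq_1+\sin2y_*\,dq_2$ and $dm_2\to dq_1$. Thus (ii) holds and $\Theta$ stays bounded. Moreover, there are vectors in $\{q_4=0\}$ that are annihilated by $dm_1$ and $dm_2$ and tend to $(0,0,1,0)$. Testing on them gives $|\Pi\nabla\log a_2|\to\infty$. Fix $q^0=(1,1,\ep,0)$ at which (ii) and (iii) hold.

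\emph{Return to the annulus.} Let $N$ be large and $q$ near $q^0$. Modulo $\cS$, the corresponding element of $K$ has two candidates for a maximum point and two for a minimum point, all nondegenerate. Their positions, values and Hessians in $(s,y)$ converge to those of $\xi_q$, in $C^1$ as functions of $q$.

Every open set of such $q$ contains a smaller one on which the difference of the two candidate maximum values is everywhere positive, everywhere negative or identically zero. The same is true for the minima. Hence there are regular points $q^N\to q^0$. Near them, $a_i$ is a constant multiple of the sum of $(1+y/\rho)|\det D^2_{s,y}\xi|^{-1/2}$ over one or both candidates. In either case $dm_i$ and $d\log a_i$ at $q^N$ converge to their values for \eqref{model} at $q^0$. So $q^N$ is $\gamma$-admissible for large $N$ in the subsequence.
\end{proof}

\section{Quasianalytic \L ojasiewicz--Simon Inequality}

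A smooth map $\Phi$ between open subsets of Banach spaces is said to be of class $C^M$ if locally $\|D^k\Phi\|\le C\rho^kk!M_k$ for all $k\ge1$. The following result is contained in \cite[Section 6]{BM}, applied to the class defined by formula (4.1) of that paper.

\begin{lemma}[Bierstone--Milman]\label{loj}
Assume \eqref{Q}. Let $g$ be a real function of class $C^M$ near $0\in\R^m$ with $\nabla g(0)=0$. Then $|g(\xi)-g(0)|^{1-\theta}\le C|\nabla g(\xi)|$ near $0$, for some $\theta\in(0,\frac12]$ and $C>0$.
\end{lemma}

The next lemma is also known (cf.\ \cite{Ya} and \cite[Section 4]{BM}). We include the short majorant argument.

\begin{lemma}\label{inv}
Compositions of $C^M$ maps are $C^M$. If $\Phi$ is $C^M$ and $D\Phi(v_0)$ is an isomorphism, then the local inverse of $\Phi$ at $v_0$ is $C^M$.
\end{lemma}

\begin{proof}
Logarithmic convexity and $M_1=1$ give $M_iM_j\le M_{i+j-1}$ for $i,j\ge1$. Hence
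\begin{equation}\label{chi}
M_jM_{k_1}\cdots M_{k_j}\le M_k\qquad\text{if }k_1+\dots+k_j=k,\ k_i\ge1 .
\end{equation}
By Fa\`a di Bruno's formula, $D^k(\Phi\circ\Psi)/k!$ is the symmetrization of
\[
\sum_{j=1}^k\ \sum_{k_1+\dots+k_j=k}\frac{D^j\Phi}{j!}\Big(\frac{D^{k_1}\Psi}{k_1!},\dots,\frac{D^{k_j}\Psi}{k_j!}\Big).
\]
This sum has $2^{k-1}$ terms, so \eqref{chi} proves the first claim.

Now let $\Psi$ be the smooth local inverse, with $\|D\Psi\|\le C$. For $k\ge2$ we have $D^k(\Phi\circ\Psi)=0$, and we solve for the term $j=1$. By induction and \eqref{chi}, $\|D^k\Psi\|\le k!M_kp_k$, where
\[
p_1=C,\qquad p_k=C^2\sum_{j\ge2}\rho^j\sum_{k_1+\dots+k_j=k}p_{k_1}\cdots p_{k_j}.
\]
The $p_k$ are the Taylor coefficients of the analytic solution $p(x)$, $p(0)=0$, of $p=Cx+C^2\rho^2p^2/(1-\rho p)$. So they grow at most geometrically.
\end{proof}

\begin{lemma}\label{LS}
Assume \eqref{Q} and \textup{(\textbf{A1})}. Let $\psi\in\cD$ solve \eqref{sta}, with $\psi(\overline\Omega)\subset I$. There are $\theta\in(0,\frac12]$ and $C,\rho>0$ such that
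\[
|E(u)-E(\psi)|^{1-\theta}\le C\|\cM(u)\|_\cH\qquad\text{whenever }\|u-\psi\|_\cD<\rho .
\]
\end{lemma}

\begin{proof}
Since $\cD\subset C(\overline\Omega)$ and $M_k$ is nondecreasing, the maps $\cM:\cD\to\cH$ and $E:\cD\to\R$ are $C^M$ near $\psi$. They satisfy $DE(u)v=(\cM(u),v)_\cH$. The operator $L=D\cM(\psi)$ is a compact perturbation of $B$ and is symmetric in $\cH$. If $\Pi_0$ is the $\cH$-orthogonal projection onto its finite-dimensional kernel, then $L+\Pi_0$ is an isomorphism. By Lemma \ref{inv}, the map $v\mapsto\cM(\psi+v)+\Pi_0v$ has a local inverse $\Psi$ of class $C^M$, and
\[
g(\xi)=E(\psi+\Psi(\xi)),\qquad\xi\in\ker L,
\]
is of class $C^M$, with $\nabla g(0)=0$.

For $u$ near $\psi$, put $\xi=\Pi_0(u-\psi)$ and $\bar u=\psi+\Psi(\xi)$. Since $u=\psi+\Psi(\xi+\cM(u))$, we have $\|u-\bar u\|_\cD\le C\|\cM(u)\|_\cH$. Thus $\|\cM\|_\cH\le C\|\cM(u)\|_\cH$ on the segment from $u$ to $\bar u$. This gives
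\[
|E(u)-g(\xi)|\le C\|\cM(u)\|_\cH^2,\qquad|\nabla g(\xi)|\le C\|\cM(u)\|_\cH .
\]
Lemma \ref{loj} completes the proof, because $2(1-\theta)\ge1$.
\end{proof}

\section{Convergence to Equilibrium and Convergence Rate}

We prove Theorem \ref{T1}.

\medskip\noindent\textbf{Part I. Convergence.}
Let $\psi$ belong to the $\omega$-limit set, and put $\mathcal E(t)=E(u(t))-E(\psi)$, which decreases to $0$. If $\mathcal E$ vanishes at a finite time, then $u=\psi$ from that time on. Otherwise, \eqref{diss} and Lemma \ref{LS} give
\begin{equation}\label{len}
\|u_t\|_X\le-C_1\frac d{dt}\mathcal E^\theta,\qquad\frac d{dt}\mathcal E\le-C_1^{-1}\mathcal E^{2-2\theta}
\end{equation}
for almost every $t\ge t_0$ with $\|u(t)-\psi\|_\cD<\rho$. By compactness of the orbit, this condition holds whenever $\|u(t)-\psi\|_X<\rho'$, for some $\rho'>0$.

Choose $t_1\ge t_0$ with $\|u(t_1)-\psi\|_X+C_1\mathcal E(t_1)^\theta<\rho'$. Integrating the first inequality shows that $\|u(t)-\psi\|_X$ never reaches $\rho'$ after $t_1$. So \eqref{len} holds for almost all $t\ge t_1$. Therefore $u(t)\to\psi$, and
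\begin{equation}\label{low}
\|u(t)-\psi\|_X\le C_1\mathcal E(t)^\theta,\qquad\mathcal E(t)\le C(1+t)^{-1/(1-2\theta)}\qquad(t\ge t_1).
\end{equation}
If $\theta=\frac12$, then $\mathcal E$ decays exponentially.

\medskip\noindent\textbf{Part II. Rate in higher norms.}
For $t\ge t_0$ and $\tau>0$, the difference $w=u(\cdot+\tau)-u$ solves $w_t+\cL_0w=\widehat g$ with $\|g\|\le C\|w\|$. By \eqref{sg},
\[
\|w(t+s)\|_V\le Cs^{-1/2}\|w(t)\|_X+C\int_0^s(s-s')^{-3/4}\|w(t+s')\|_V\,ds' .
\]
The singular Gronwall inequality gives $\|w(t+1)\|_V\le C\|w(t)\|_X$. Divide by $\tau$, let $\tau\to0$, and use \eqref{ut}. This yields
\begin{equation}\label{high}
\|u_t(t+2)\|_V\le C\|u_t(t+1)\|_X\le C\mathcal E(t)^{1/2},
\end{equation}
which is the stated bound for $u_t$.

Elliptic regularity for the Robin problem $A\mu=-u_t$ gives $\|\mu\|_{H^2(\Omega)}\le C\|u_t\|_V$. Next,
\[
B(u-\psi)=\mu-\iota(f(u)-f(\psi)).
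\]
With \eqref{int}, this gives $\|u-\psi\|_\cD\le C(\|\mu\|_\cH+\|u-\psi\|_X)$. Since $\|f(u)-f(\psi)\|_{H^1(\Omega)}\le C\|u-\psi\|_\cD$, estimate \eqref{ell} now implies
\[
\|u-\psi\|_{H^3(\Omega)}+\|u-\psi\|_{H^3(\Gamma)}\le C\big(\|u_t\|_V+\|u-\psi\|_X\big).
\]
Together with \eqref{low} and \eqref{high}, this proves the theorem for large $t$. If $I=\R$, the same smoothing argument with a shorter time step bounds both norms on every compact subinterval of $(0,\infty)$. \qed

\section{Nonconvergence in Non-quasianalytic Classes}

From now on \eqref{Q} fails. Let $\cB\subset C^M(\R)$ be the Banach space with norm
\[
\|h\|_\cB=\sup_{j\ge0}\frac{\|h^{(j)}\|_\infty}{j!M_j}.
\]
It contains mollifiers $\vartheta\ge0$, $\int\vartheta=1$, supported arbitrarily close to $0$. Indeed, for any nonincreasing summable positive sequence $(d_j)$, \cite[Theorem 1.3.5]{Ho} gives a mollifier supported in $[0,\sum d_j]$ with $|\vartheta^{(j)}|\le2^j/(d_0\cdots d_j)$. Take $d_j=2M_{j-1}/(jM_j)$ for $j\ge j_0$ and $d_j=d_{j_0}$ for $j<j_0$, with $j_0$ large.

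\medskip\noindent\textbf{Part I. Reduction to the eigenspace.}
Let $\cS$, $\lambda$ and $K$ be as in Section 3, and restrict all spaces to $\cS$-invariant functions. Define $P:L^2(\Omega)\to K$ by $Pw\cdot\phi=\int_\Omega w\phi\,dx$ for $\phi\in K$. We first consider $f(s)=-\lambda s+h(s)$.

\begin{lemma}\label{cm}
There is $\ep_0>0$ such that, for $\|h\|_\cB<\ep_0$, there is a map $\sigma_h:K\to\cD$, with values $X$-orthogonal to $K$, having the following properties.

\textup{(a)} $\|\sigma_h(\xi)\|_\cD\le C\|h\|_\infty$, and
\[
\|\sigma_h(\xi)-\sigma_{\bar h}(\bar\xi)\|_V+\|\sigma_h(\xi)-\sigma_{\bar h}(\bar\xi)\|_\infty^2\le C\big(|\xi-\bar\xi|+\|h-\bar h\|_\infty\big).
\]

\textup{(b)} The function $u=\xi+\sigma_h(\xi)$ solves \eqref{weak} whenever $\xi(t)$ solves
\begin{equation}\label{red}
\dot\xi=-Ph\big(\xi+\sigma_h(\xi)\big).
\end{equation}

\textup{(c)} If $h(\xi)$ or $h(\xi+\sigma_h(\xi))$ vanishes identically in $\Omega$, then $\sigma_h(\xi)=0$.
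\end{lemma}

\begin{proof}
We use the Lyapunov--Perron construction (cf.\ \cite{VI}). Let $\cL$ be the self-adjoint operator in $X$ given by the form $(u,v)_V-\lambda\int_\Omega uv\,dx$. It has compact resolvent and kernel $K$. Let $P_\pm$ be its spectral projections for $\pm(0,\infty)$. Put $\mathcal G(t)=e^{-t\cL}P_+$ for $t>0$ and $\mathcal G(t)=-e^{-t\cL}P_-$ for $t<0$. As in \eqref{sg}, there is $\gamma_0>0$ with
\[
\|\mathcal G(t)\widehat w\|_V\le C|t|^{-3/4}e^{-2\gamma_0|t|}\|w\| .
\]
Consider
\[
u(t)=\xi-\int_0^tPh(u(s))\,ds-\int_\R\mathcal G(t-s)\widehat{h(u(s))}\,ds
\]
in the space of $u\in C(\R;V)$ with $\sup_te^{-\gamma_0|t|}\|u(t)\|_V<\infty$. For small $\ep_0$, the right-hand side is a uniform contraction. Define $\sigma_h(\xi)=u(0)-\xi$, where $u$ is the fixed point. The Lipschitz bound in $V$ follows, as does $\|\sigma_h\|_V\le C\|h\|_\infty$.

The fixed points are exactly the entire mild solutions in this space, a class invariant under time translation. This gives (b). Such a solution is Lipschitz in $V$, with constant $C\|h\|_\infty$. Hence $B\sigma_h=-A^{-1}u_t+\iota(\lambda\sigma_h-h(u))$ is bounded in $\cH$ by $C\|h\|_\infty$, for almost every $t$ and then, by continuity in $V$, for all $t$. Agmon's inequality $\|v\|_\infty^2\le C\|v\|_V\|v\|_\cD$ completes (a).

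If $h(\xi)\equiv0$, the fixed point is $u\equiv\xi$. If $h(\xi+\sigma_h(\xi))\equiv0$, then $\xi+\sigma_h(\xi)$ is stationary by (b), and so it lies in $K$. This proves (c).
\end{proof}

\noindent\textbf{Part II. Slow convergence.}
We prove Theorem \ref{T2}(i). Let $\cS$ be trivial, and let $\lambda$ be the first eigenvalue of \eqref{eig}. The Rayleigh quotient and the strong maximum principle give $K=\R\phi$, where $\phi$ is positive in $\Omega$ and nonconstant. Normalize $\max\phi=1$. Let $h$ be a small positive multiple of a translated mollifier in $\cB$, with $\min\operatorname{supp}h=1$. For $\xi=s\phi$, equation \eqref{red} becomes $\dot s=-z(s)$, with $z(1)=0$.

Let $s>1$ be close to $1$. Then $h(s\phi)\not\equiv0$, so $h(s\phi+\sigma_h(s\phi))\not\equiv0$ by Lemma \ref{cm}(c). Hence $z(s)>0$. On the other hand, $\|\sigma_h(s\phi)\|_\infty\le C(s-1)^{1/2}$, and $h$ vanishes to infinite order at $1$. Thus $z(s)\le C_N(s-1)^{N+1}$ for every $N$.

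It follows that $s(t)\downarrow1$ and $s(t)-1\ge c_N(1+t)^{-1/N}$ with $c_N>0$. So $u(t)\to\phi$, while $\|u(t)-\phi\|_X\ge(s(t)-1)|\phi|$. Finally, a cutoff function of class $C^M$ changes $f$ into $s^3-\lambda s$ for large $|s|$, without changing it on the range of $u$. \qed

\medskip\noindent\textbf{Part III. One passage.}
We first fix some functions that depend only on $n$. For smooth $\eta$ vanishing near $-\infty$, put
\[
\cT\eta(Y)=\int_{\R^n}\eta(Y-|z|^2)\,dz .
\]
This operator commutes with differentiation, and $\cT^2$ is $\pi^n$ times $n$-fold integration from $-\infty$. So $\cT$ is invertible, with $\cT^{-1}g=\pi^{-n}\cT g^{(n)}$. In particular, $\cT^{-1}g(Y)$ depends only on the values of $g$ on $(-\infty,Y]$. Fix the following smooth functions:
\begin{itemize}
\item a nondecreasing $\eta_0$, vanishing for $Y\le-3$, such that $g_0=\cT\eta_0$ has $g_0'\ge1$ on $[-2,1]$;
\item a function $0\le\chi_0\le1$, supported in $\{|Y+1|<\frac1{20}\}$, with $\chi_0(-1)=1$;
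\item functions $w_\pm$, supported in $(-\frac32,-\frac12)$, with $w_\pm(Y)=\mp2+(Y+1)^2$ for $|Y+1|\le\frac15$.
\end{itemize}
Put $c_w=\max_\pm\|w_\pm'\|_\infty$ and $\gamma=1/(200\,c_w\,g_0(0))$. Let $\xi_0$ be a $\gamma$-admissible point, as provided by Lemma \ref{ball} or Lemma \ref{ann}.

Define the constants $l_1=|e_1|$, $l_2=e_1\cdot e_2/|e_1|$ and $\tau=1/(100\,c_w\Theta)$, all evaluated at $\xi_0$. Near the orbit of $\xi_0$, put
\[
y_i=\frac{m_i-m_i(\xi_0)}{l_i},\qquad\hat a_i=\frac{a_i}{a_i(\xi_0)},\qquad\zeta=\hat a_2-1,\qquad Q_{ij}=\nabla y_i\cdot\nabla y_j .
\]
At $\xi_0$ we have $Q_{11}=Q_{12}=1$ and $Q_{22}=\Theta>1$.

By admissibility, $(y_1,y_2,\zeta)$ is an $\cR$-invariant submersion. It gives coordinates on a three-dimensional slice transversal to the orbit. Let $U$ be the union of the $\cR$-orbits through the coordinate box $(-3r,3r)^3$ of this slice. For small $r$, the set $U$ is open, $\overline U$ consists of regular points, and $(y_1,y_2,\zeta):U\to(-3r,3r)^3$ is proper. Take $r$ so small that, on $\overline U$, each of
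\[
Q_{ij}\hat a_j,\qquad Q_{12}/Q_{11},\qquad\hat a_2\det Q/Q_{11}
\]
is within one percent of its value at $\xi_0$, and
\begin{equation}\label{dom}
g_0(0)\,|\Pi\nabla\hat a_1|<\frac\tau2\,|\Pi\nabla\hat a_2| .
\end{equation}
At $\xi_0$, inequality \eqref{dom} is condition (iii). The solution will move back and forth between the open sets
\[
\Sigma_\pm=\{\xi\in U:\ |y_1|<r,\ |y_2|<r,\ |\zeta\mp r|<r/2\}.
\]

\begin{lemma}\label{pass}
Let $p\in\Sigma_\mp$ and $\rho>0$. There are $k\in\cB$ and $T,\rho'>0$ such that the solution of
\begin{equation}\label{gal}
\dot\xi=-Pk(\xi)
\end{equation}
with $\xi(0)=p$ stays in $U$ on $[0,T]$ and, with $p'=\xi(T)$, satisfies the following.

\textup{(a)} For $i=1,2$, we have $Pk(p)\cdot e_i(p)>0$, and $m_i(\xi(t))<m_i(p)$ for $0<t\le T$.

\textup{(b)} $|m_i(p')-m_i(p)|<\rho$ for $i=1,2$, and $|\zeta(p')\mp r|<\rho$.

\textup{(c)} $k\ge0$ on $[-m_2(p')-\rho',\,m_1(p')+\rho']$, and $k=0$ on $[-m_2(p')-\rho',\,m_1(p')-\rho]$.
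\end{lemma}

\begin{proof}
It suffices to find a smooth $k$ for every $\rho$. Indeed, take such a function for $\rho/2$, cut it off outside a large interval, and convolve it with a mollifier in $\cB$ of small support. The trajectory changes arbitrarily little in $C^1([0,T])$. So (a) and (b) persist, and (c) holds with a smaller $\rho'$.

\emph{Step 1: the potential.} For $\kappa\in[0,2]$ put
\[
g_1(Y)=\int_{-\infty}^Y(1-\kappa\chi_0)g_0',\qquad g_2=\tau w_\pm,\qquad\eta_i=\cT^{-1}g_i .
\]
Then $|g_1|\le g_0(0)$ for $Y\le0$, and $|g_2'|\le1/(100\Theta)$. Also
\begin{equation}\label{tail}
\eta_1=\eta_0\ \text{ for }Y\le-\tfrac{21}{20},\qquad\eta_2=0\ \text{ for }Y\le-\tfrac32 .
\end{equation}
For small $\delta>0$, let $k=H'$, where
\[
H(s)=\frac{(l_1\delta)^{-n/2}}{a_1(\xi_0)}\,\eta_1\Big(\frac{s-m_1(p)}{l_1\delta}\Big)+\frac{(l_2\delta)^{-n/2}}{a_2(\xi_0)}\,\eta_2\Big(\frac{-s-m_2(p)}{l_2\delta}\Big).
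\]
Then \eqref{gal} is the gradient flow of $G(\xi)=\int_\Omega H(\xi)\,dx$. All constants below are independent of $\delta$ and $\kappa$.

Put $Y_i=(y_i-y_i(p))/\delta$, and consider $\xi\in U$ with $Y_1,Y_2\le1$. The function $H(\xi)$ is supported within distance $O(\sqrt\delta)$ of the extremal points of $\xi$. The Morse lemma with parameters gives, locally in $\xi$,
\[
G(\xi)=\sum_{i=1}^2\int_{|z|\le2}\eta_i(Y_i-|z|^2)\,J_i(\xi,\sqrt\delta\,z)\,dz .
\]
Here the normalized Jacobians $J_i$ are smooth, do not depend on $\delta$ or $\kappa$, and satisfy $J_i(\xi,0)=\hat a_i(\xi)$. Since $\overline U$ is compact, we get $|G|\le C$ and
\begin{equation}\label{grad}
\nabla G=\sum_{i=1}^2\Big\{\frac1\delta\Big(\hat a_ig_i'(Y_i)+O(\sqrt\delta)\Big)\nabla y_i+g_i(Y_i)\nabla\hat a_i\Big\}+O(\sqrt\delta).
\end{equation}

\emph{Step 2: the extreme values.} Follow the trajectory from $p$, where $Y_1=Y_2=0$, until it leaves $U$ or reaches $Y_1=-2$. Put
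\[
W=Y_2+1-\frac{Q_{12}}{Q_{11}}(Y_1+1).
\]
As long as $Y_1,Y_2\le1$, formula \eqref{grad} gives $|\dot\xi|\le C/\delta$ and
\begin{align}
\delta^2\dot Y_i&=-\sum_{j=1}^2Q_{ij}\hat a_jg_j'(Y_j)+O(\sqrt\delta),\label{Y}\\
\delta^2\dot W&=-\frac{\hat a_2\det Q}{Q_{11}}\,g_2'(Y_2)+O(\sqrt\delta).\label{W}
\end{align}
For small $\delta$ we thus have $\delta^2|\dot W|\le\frac1{80}$. Initially $|W|\le\frac1{100}$.

Call $\{|Y_1+1|<\frac1{20}\}$ the \emph{gate}. Outside the gate $g_1'\ge1$, so $\delta^2\dot Y_i\le-\frac12$ for $i=1,2$. The trajectory therefore has at most three phases: before, inside and after the gate. The first and the last each take time at most $2\delta^2$, and each changes $W$ by at most $\frac1{40}$. In particular $|W|<\frac1{10}$ on entering the gate.

Inside the gate, $|Y_2+1-W|\le0.051$. If $|W|=\frac1{10}$ there, then $g_2'(Y_2)=2\tau(Y_2+1)$ has the sign of $W$ and modulus at least $0.09\tau$. By \eqref{W}, $|W|$ is then decreasing. So $|W|\le\frac1{10}$ in the gate, which implies
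\begin{equation}\label{well}
|Y_2+1|\le\tfrac15\quad\text{and}\quad\mp g_2(Y_2)\ge\tau\qquad\text{inside the gate.}
\end{equation}
Altogether, $|W|\le\frac18$ and $-3\le Y_i<0$ for $t>0$. In particular the condition $Y_i\le1$ is never violated. If the trajectory reaches $Y_1=-2$, then $Y_2<-\frac74$ at that time.

\emph{Step 3: the drift.} Write $\nabla\zeta=\Pi\nabla\hat a_2+b_1\nabla y_1+b_2\nabla y_2$, with $b_1,b_2$ smooth. By \eqref{grad},
\[
\frac d{dt}\big(\zeta-\delta b_1Y_1-\delta b_2Y_2\big)=-\big(g_1\Pi\nabla\hat a_1+g_2\Pi\nabla\hat a_2\big)\cdot\Pi\nabla\hat a_2+O\big(\sqrt\delta+\delta|\dot\xi|\big).
\]
The first term on the right is bounded. By \eqref{dom} and \eqref{well}, inside the gate it has sign $\pm$ and is bounded away from zero. The time spent outside the gate is at most $4\delta^2$. Finally, $|\dot\xi|\le1+|\dot\xi|^2$, and $\int|\dot\xi|^2dt\le C$ because $G$ is bounded. Integration gives $c_1>0$ such that, for small $\delta$ and $t'\le t$,
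\begin{equation}\label{drift}
c_1(t-t')-C\delta\ \le\ \pm\big(\zeta(\xi(t))-\zeta(\xi(t'))\big)\ \le\ C(t-t'+\delta).
\end{equation}

\emph{Step 4: choice of $\kappa$.} Let $\mathcal O$ be the set of $\kappa\in[0,2]$ for which the trajectory reaches $Y_1=-2$ inside $U$, at a time $T_\kappa$, with $\pm\zeta(\xi(T_\kappa))<r$. The crossing is transversal, so $\mathcal O$ is open in $[0,2]$.

For $\kappa=0$ we have $\delta^2\dot Y_1\le-\frac12$ throughout. The motion then lasts at most $4\delta^2$, and $y_1,y_2,\zeta$ change by $O(\delta)$. By properness, $0\in\mathcal O$. For $\kappa=2$ we have $g_1'(-1)\le-1$, so $\dot Y_1>0$ at $Y_1=-1$ by \eqref{Y}. Hence $2\notin\mathcal O$.

For $\kappa\in\mathcal O$, estimate \eqref{drift} shows that $T_\kappa\le C$ and that the trajectory stays in the compact subset $\{|y_1|,|y_2|,|\zeta|\le2r\}$ of $U$. Choose $\kappa\in\overline{\mathcal O}\setminus\mathcal O$. By continuous dependence, its trajectory also reaches $Y_1=-2$ inside $U$, at a finite time $T$, with $\pm\zeta\le r$. Since $\kappa\notin\mathcal O$, we have $\zeta(\xi(T))=\pm r$.

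For small $\delta$, Step 2 now gives (a) and (b). Property (c) follows from \eqref{tail} and the choice of $\eta_0$, because $Y_1(T)=-2$ and $Y_2(T)<-\frac74$.
\end{proof}

\noindent\textbf{Part IV. Infinitely many passages.}
By \eqref{eval}, the function $e_i(\xi)\in K$ takes the positive value $e_1\cdot e_i$ at each maximum point of $\xi\in\overline U$. By compactness, there are $s_0,c_0>0$ with the following property. If $\xi\in U$, and if $w\ge0$ vanishes wherever $\xi<m_1(\xi)-s_0$, then
\begin{equation}\label{cone}
Pw\cdot e_i(\xi)=\int_\Omega w\,e_i(\xi)\,dx\ge c_0\big(\|w\|_{L^1(\Omega)}+|Pw|\big),\qquad i=1,2 .
\end{equation}

Fix $p_0\in\Sigma_-$, and let $\xi_h$ be the solution of \eqref{red} with $\xi_h(0)=p_0$. We say that $h$, with $\|h\|_\cB<\ep_0$, \emph{stops at} $p\in U$ if $\xi_h(t)$ stays in $U$ for $t\ge0$ and tends to $p$, and if for some $\rho_0>0$
\begin{equation}\label{stop}
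h=0\ \text{ on }[-m_2(p)-\rho_0,\,m_1(p)],\qquad h\ge0\ \text{ on }[m_1(p),\,m_1(p)+\rho_0].
\end{equation}
For example, $h=0$ stops at $p_0$.

\begin{lemma}\label{step}
If $h$ stops at a point of $\Sigma_\mp$, then every neighborhood of $h$ in $\cB$ contains a function that stops at a point of $\Sigma_\pm$.
\end{lemma}

\begin{proof}
Let $h$ stop at $p$, and put $C_0=1+2/c_0$. Choose $\rho<s_0/2$ so small that every $p'\in U$ satisfying Lemma \ref{pass}(b) has $m_1(p')+m_2(p')>\rho$ and is the center of a closed ball of radius $C_0\rho$ contained in $\Sigma_\pm$. We also require $-m_2<m_1(p')-\rho$ on that ball. This is possible by properness.

Take $k,T,p',\rho'$ from Lemma \ref{pass}. We may assume $\rho'<\rho$ and $\rho'<m_i(p)-m_i(p')$ for $i=1,2$. We show that $\tilde h=h+\ep k$ has the required property for all small $\ep>0$. Write $u=\xi+\sigma_{\tilde h}(\xi)$.

\emph{Step 1: passing $p$.} We have $\sigma_h(p)=0$. So, by Lemma \ref{cm}(a), $u$ is uniformly close to $p$ when $\xi$ lies in a small ball about $p$ and $\ep$ is small. Then \eqref{cone} applies to $w=h(u)$, by \eqref{stop}. Also $Pk(u)\cdot e_1(\xi)$ is bounded below by a positive constant, by Lemma \ref{pass}(a). Hence, in this ball, solutions of \eqref{red} for $\tilde h$ satisfy
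\[
-\frac d{dt}m_1(\xi)\ge c_2\big(|\dot\xi|+\ep\big),
\]
where $c_2>0$ and the ball do not depend on $\ep$.

Let $\rho_1>0$ be small. At some finite time, $\xi_h$ satisfies $|\xi-p|<\rho_1$ and $|m_1(\xi)-m_1(p)|<\rho_1$. For small $\ep$, the same is true of $\xi_{\tilde h}$, which has stayed in $U$ until then. By the last inequality, $\xi_{\tilde h}$ reaches in finite time the compact set
\[
S=\{\xi:\ |\xi-p|\le(1+2/c_2)\rho_1,\ \ m_1(\xi)=m_1(p)-\rho_1\}.
\]

\emph{Step 2: the passage.} Consider the open set
\[
\mathcal N=\{\xi\in U:\ m_1(\xi)<m_1(p),\ m_2(\xi)<m_2(p)+\rho_0\}.
\]
On $\mathcal N$ we have $h(\xi)\equiv0$, hence $\sigma_h=0$. On any compact subset of $\mathcal N$, it follows that $\|\sigma_{\tilde h}\|_\infty\to0$ uniformly as $\ep\to0$, and that $h(u)\equiv0$ for small $\ep$. There, in the time variable $\ep t$, equation \eqref{red} for $\tilde h$ converges uniformly to \eqref{gal}.

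By Lemma \ref{pass}(a), we can fix $\rho_1$ so small that all solutions of \eqref{gal} starting in $S$ stay in $\mathcal N$ on $[0,T]$ and end in the open set
\[
\mathcal N'=\{\xi:\ |\xi-p'|<\rho,\ \ |m_i(\xi)-m_i(p')|<\rho'/2,\ i=1,2\}.
\]
For small $\ep$, the trajectory $\xi_{\tilde h}$ therefore reaches $\mathcal N'$ without leaving $U$.

\emph{Step 3: stopping.} The compact set
\[
\mathcal K=\{\xi:\ |\xi-p'|\le C_0\rho,\ \ m_i(\xi)\le m_i(p')+\rho'/2,\ i=1,2\}
\]
lies in $\mathcal N\cap\Sigma_\pm$. For small $\ep$ we have $\|\sigma_{\tilde h}\|_\infty<\rho'/2$ on $\mathcal K$. Then $u$ takes values in the first interval of Lemma \ref{pass}(c), on which $\tilde h=\ep k\ge0$. Moreover, $\tilde h(u)$ vanishes wherever $\xi\le m_1(p')-\frac32\rho$.

So \eqref{cone} applies to $w=\tilde h(u)$. While the trajectory is in $\mathcal K$, both $m_i$ are nonincreasing and $c_0|\dot\xi|\le-\frac d{dt}m_1$. The vector field vanishes where $m_1\le m_1(p')-\frac32\rho$, so $m_1$ drops by at most $2\rho$. The remaining length of the trajectory is thus at most $2\rho/c_0$. Hence it stays in $\mathcal K$ and converges to a zero $\tilde p\in\mathcal K$ of the vector field.

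At $\tilde p$, inequality \eqref{cone} gives $\tilde h(u)\equiv0$, and so $u=\tilde p$ by Lemma \ref{cm}(c). Thus $\tilde h$ vanishes on $[-m_2(\tilde p),m_1(\tilde p)]$, the range of $\tilde p$. With Lemma \ref{pass}(c), this gives \eqref{stop} for $\tilde h$ and $\tilde p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\ep>0$ be small. After scaling $\xi_0$ and shrinking $U$, we may assume $\|\xi\|_\infty<\ep/4$ on $U$. Start with $h_0=0$, $t_0=0$, and the closed ball $\cB_0\subset\cB$ of radius $\ep^3<\ep_0$ about $h_0$.

Inductively, Lemma \ref{step} gives $h_j$ in the interior of $\cB_{j-1}$ that stops at a point of $\Sigma_+$ for odd $j$, and of $\Sigma_-$ for even $j$. Choose $t_j>t_{j-1}+1$ at which $\xi_{h_j}$ lies in that open set. By continuous dependence, there is a closed ball $\cB_j\subset\cB_{j-1}$ about $h_j$, of radius at most $2^{-j}$, with the following property: for all $h\in\cB_j$, the trajectory $\xi_h$ stays in $U$ on $[0,t_j]$ and lies in the same open set at time $t_j$.

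Let $h$ be the common point of the balls $\cB_j$. Then $\xi_h$ stays in $U$, and $\zeta(\xi_h(t_j))$ is alternately larger than $r/2$ and smaller than $-r/2$. Since $\xi_h$ is the $X$-orthogonal projection onto $K$ of $u=\xi_h+\sigma_h(\xi_h)$, the solution $u$ does not converge, even in $X$. By Lemma \ref{cm}(a), it is bounded in $\cD$ and satisfies $|u|\le\ep/2$.

Fix $\chi\in\cB$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$, and put
\[
f(s)=s^3-\lambda s+\chi(s/\ep)\big(h(s)-s^3\big).
\]
Then $f\in C^M(\R)$, and $f(s)=-\lambda s+h(s)$ on the range of $u$. So $u$ solves \eqref{eq1}--\eqref{eq4} with this $f$. The last term has $C^2$-norm at most $C\ep$, which gives \eqref{close} after renaming $\ep$. By Lemma \ref{comp}, the $\omega$-limit set of $u$ is a continuum of equilibria, and it is not a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $X=\cH=L^2(\Omega)$, $V=H_0^1(\Omega)$, $\cD=H^2(\Omega)\cap H^1_0(\Omega)$ and $B=-\Delta$, and let $A$ and $\iota$ be the identity. Then \eqref{weak} is the heat equation, and Lemma \ref{cm} holds with the same proof.

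In Lemma \ref{ball} we now have $z_{4,1}=z_*$. We checked there that $z_*$ is not a zero of $j_0$ or $j_2$, so no radius is excluded. The profile $\varrho$ is positive on $(0,R)$ with $\varrho'(R)<0$, and the rest of the proof is unchanged. In Lemma \ref{ann}, the boundary condition is the Dirichlet condition for every $N$, and the four basis functions have comparable $L^2$-norms. So both lemmas remain true. Parts III and IV use only an admissible point and Lemma \ref{cm}, and they give the required solution.
\end{proof}

\end{document}
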